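\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}

\title[Hilbert functions of Koszul Gorenstein algebras]{Prescribing the Hilbert function of a Koszul Gorenstein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every symmetric sequence $(1,h_1,\ldots,h_{d-1},1)$ whose inner entries are large and of comparable size is the Hilbert function of an artinian Gorenstein algebra defined by a Gr\"obner basis of quadrics. This proves the roller coaster conjecture of Holleben and Nicklasson for Koszul Gorenstein algebras, in every socle degree and over every field.
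\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A=\bigoplus_{i=0}^d A_i$ be a standard graded artinian Gorenstein algebra of socle degree $d$ over a field $\Bbbk$, and put $h_i=\dim_\Bbbk A_i$. Duality gives $h_i=h_{d-i}$, and it is an old problem to decide what else can be said about these numbers.

They weakly increase up to the middle degree if $A$ has the \emph{weak Lefschetz property (WLP)}, that is, if multiplication by some linear form has maximal rank in all degrees. Stanley \cite{Stanley} found an example where they do not, and Boij \cite{Boij} showed that the number of valleys is unbounded. More recently, Holleben and Nicklasson \cite[Theorem 1.1]{HN} proved that every ordering of $h_1,\ldots,h_{\lfloor d/2\rfloor}$ occurs. Their \emph{roller coaster theorem} is modelled on results about independence sequences of graphs, due to Alavi, Malde, Schwenk, and Erd\H{o}s \cite{AMSE} and to Cutler and Pebody \cite{CP}.

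The problem becomes harder when $A$ is required to be Koszul. The usual device for adding Gorenstein Hilbert functions, the connected sum, introduces a relation of degree $d$ and is no longer available. For some time it was also expected that quadratic relations would enforce good behavior. Migliore and Nagel \cite{MN} conjectured that Gorenstein algebras presented by quadrics have the WLP in characteristic zero. Counterexamples, including non-unimodal ones, were given by Gondim and Zappal\`a \cite{GZ} and by McCullough and Seceleanu \cite{MS}.

For Koszul algebras there are two results that are close to ours. D'Al\`i and Venturello \cite{DV} attached a Koszul Gorenstein algebra to each Cohen--Macaulay flag complex, and showed that the $\gamma$-vectors of these algebras alternate in sign. Holleben and Nicklasson \cite[Theorem 1.2]{HN} used whiskered bipartite graphs to obtain a large family of Koszul Gorenstein algebras without the WLP. This led them to the following conjecture.

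\begin{conjecture}\cite[Conjecture 1.4]{HN}\label{conj:HN}
Let $d\gg0$ and let $\pi$ be a permutation of $\{1,\ldots,\lfloor d/2\rfloor\}$. Then there is a Koszul artinian Gorenstein algebra of socle degree $d$ whose Hilbert function satisfies
$$h_{\pi(1)}<h_{\pi(2)}<\cdots<h_{\pi(\lfloor d/2\rfloor)}.$$
\end{conjecture}

In this paper we prove the conjecture for every $d$. In fact we can prescribe the values of the Hilbert function, and not only their order. Recall that an algebra is \emph{G-quadratic} if it is defined by a Gr\"obner basis of quadrics, and that such algebras are Koszul. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and let
$$\delta=\frac{1}{100\,d^3\log d}.$$
There is a number $N(d)$ with the following property. Let $h_1,\ldots,h_{d-1}$ be positive integers with $h_i=h_{d-i}$, let $\mu$ be the smallest of them, and suppose that
$$\mu\geq N(d)\qquad\text{and}\qquad h_i\leq\mu^{1+\delta}\quad\text{for all } i.$$
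Then, over every field, there is a G-quadratic artinian Gorenstein algebra $A$ with Hilbert function $(1,h_1,\ldots,h_{d-1},1)$.

Moreover, $A$ can be chosen so that for every linear form $\ell$ and every $i$ with $1\leq i\leq d-2$, the map $\times\ell:A_i\to A_{i+1}$ has rank at most $\mu^{1-\delta}$. In particular, $A$ fails the WLP in each of these degrees.
\end{theorem}

\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

\begin{corollary}\label{cor:HN}
Let $d\geq3$ and let $a_1,\ldots,a_{\lfloor d/2\rfloor}$ be positive integers. For every sufficiently large integer $N$ and every field, there is a G-quadratic artinian Gorenstein algebra of socle degree $d$ with $h_i=Na_i$ for $1\leq i\leq\lfloor d/2\rfloor$. In particular, Conjecture \ref{conj:HN} holds for every $d$.
\end{corollary}

\begin{proof}
The ratios $h_i/\mu$ do not depend on $N$, so Theorem \ref{thm:main} applies when $N$ is large. For the conjecture, take $a_{\pi(i)}=i$. When $d\leq2$ there is no inequality to satisfy, and a complete intersection of $d$ quadrics will do.
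\end{proof}

Thus ties are allowed as well. For instance, $(1,N,N,\ldots,N,1)$ is the Hilbert function of a Koszul Gorenstein algebra for all $N\geq N(d)$. Notice also that there are no congruence conditions in Theorem \ref{thm:main}, and that its second part applies to unimodal sequences just as well as to non-unimodal ones.

Some bound on the largest entry by a power of the smallest is necessary, even for algebras that are neither Koszul nor Gorenstein. We return to this in Section \ref{sec:remark}.

\section{Preliminaries and an overview of the paper}\label{sec:prel}

The field $\Bbbk$ is arbitrary, and all algebras are commutative and standard graded. We write $\HF(M,i)=\dim_\Bbbk M_i$ and $\HS(M,t)=\sum_i\HF(M,i)t^i$ for a graded vector space $M$. Logarithms are natural, and $\|\cdot\|$ is the maximum norm on $\mathbb R^m$.

An artinian algebra $A$ is Gorenstein of socle degree $d$ if and only if there is a linear map $\int:A\to\Bbbk$, vanishing on $A_i$ for $i\neq d$, such that the pairing $(f,g)\mapsto\int fg$ is non-degenerate. In this case the maps $\times\ell:A_i\to A_{i+1}$ and $\times\ell:A_{d-1-i}\to A_{d-i}$ are transposes of each other, so they have the same rank. We say that $A$ \emph{fails the WLP in degree $i$} if the map $\times\ell:A_i\to A_{i+1}$ is neither injective nor surjective for every linear form $\ell$.

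An algebra $A$ is \emph{Koszul} if $\Bbbk$ has a linear free resolution over $A$. It is \emph{G-quadratic} if $A\cong S/I$, where $S$ is a polynomial ring and $\ini(I)$ is generated by quadratic monomials for some monomial order. G-quadratic algebras are Koszul, see \cite{Froberg}. We will recognize initial ideals as follows. If $J\subseteq\ini(I)$ is a monomial ideal, then the monomials outside $J$ span $S/I$, and $J=\ini(I)$ if they are linearly independent in $S/I$.

The \emph{Veronese subalgebra} $R^{(c)}=\bigoplus_i R_{ci}$ of an algebra $R$ is graded by placing $R_{ci}$ in degree $i$. The next lemma is known, compare \cite{BF,ERT}. We include a proof that works over any field.

\begin{lemma}\label{lem:veronese}
If $R$ is a G-quadratic artinian Gorenstein algebra of socle degree $cd$, then $R^{(c)}$ is a G-quadratic artinian Gorenstein algebra of socle degree $d$.
\end{lemma}

\begin{proof}
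The pairing on $R$ restricts to a non-degenerate pairing on $R^{(c)}$, so $R^{(c)}$ is Gorenstein of socle degree $d$.

Write $R=\Bbbk[x_1,\ldots,x_n]/I$ with $\ini(I)$ generated by quadrics, and call the monomials outside $\ini(I)$ standard. Let $S'$ be the polynomial ring with one variable $Y_u$ for each standard monomial $u$ of degree $c$, and let $\phi:S'\to\Bbbk[x_1,\ldots,x_n]$ send $Y_u$ to $u$. Then $\phi$ induces a surjection $S'\to R^{(c)}$, whose kernel we denote by $I'$. Order the variables $Y_u$ by the lexicographic order of the monomials $u$, with $x_1>\cdots>x_n$. Compare two monomials of $S'$ first by degree, then by their images under $\phi$ in the order defining $\ini(I)$, and finally reverse lexicographically. This is a monomial order.

Write $u\preceq v$ if the largest index of a variable in $u$ is at most the smallest index of a variable in $v$. Call $Y_{u_1}\cdots Y_{u_p}$ \emph{reduced} if $u_1\cdots u_p$ is standard and the factors can be arranged so that $u_1\preceq\cdots\preceq u_p$. A standard monomial of degree $cp$ has exactly one reduced preimage, obtained by sorting its variables and cutting them into groups of $c$. Hence the reduced monomials are linearly independent modulo $I'$.

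Let $J$ be generated by the quadratic monomials that are not reduced. Every monomial outside $J$ is reduced, since $\preceq$ is transitive and, for $p\geq2$, each quadratic divisor of $u_1\cdots u_p$ divides some $u_au_b$ with $a\neq b$.

It remains to see that $J\subseteq\ini(I')$. Suppose that $Y_uY_v$ is not reduced. If $uv$ is not standard, then it is congruent modulo $I$ to a linear combination of smaller standard monomials, and the reduced preimages of these are smaller than $Y_uY_v$. If $uv$ is standard, let $Y_{u'}Y_{v'}$ be its reduced preimage, with $u'\preceq v'$. Then $v'$ is the lexicographically smallest divisor of $uv$ of degree $c$, and it differs from $u$ and $v$. So $Y_uY_v$ is the leading term of $Y_uY_v-Y_{u'}Y_{v'}\in I'$.
\end{proof}

\subsection*{Outline of the techniques used in the proofs}

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item Find a family of G-quadratic Gorenstein algebras in which Hilbert functions can be added.
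\item Find summands that live almost entirely in one prescribed degree and in its dual degree.
\item Correct the rounding errors that arise when we take integer multiples of these summands.
\end{enumerate}

For the first step we fix a Gorenstein algebra $G$ and attach to it one summand for each component of a colored flag complex. This is a variation on the idealizations in \cite{GZ,DV,HN}, see Remark \ref{rmk:idealization}.

The second step resembles a construction of Altafi and Lundqvist. Building on \cite[Lemma 7.8]{memoir}, they show in \cite[Theorem 3.1]{AL} that tensoring with an algebra whose Hilbert function has an isolated peak in degree $j$ carries a failure of the WLP from degree $i$ to degree $i+j$. The peak supplies a kernel and a cokernel at the same time, so nothing needs to be known about the Hilbert function of the product.

We use isolated peaks quantitatively. Up to lower order terms, our summands are tensor products of a large space in a single degree with a high tensor power of an algebra having an isolated peak. The exponent decides where the peak of the product lies. If the socle degree is $cd$, then the dimension at distance $c$ from the peak is smaller by a factor that is exponential in $c$. In the $c$'th Veronese subalgebra almost all of the product therefore lies in one degree. This lets us adjust one value of the Hilbert function at a time. It also makes almost all of the product both kernel and cokernel for every linear form, whatever the total Hilbert function is. Making the top faces of a complete multipartite complex dominate goes back to \cite{AMSE}, and widely separated binomial peaks were used by Bj\"orner \cite{Bjorner} for face numbers of polytopes.

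The third step is an elementary argument with a triangular lattice basis.

\subsection*{Organization of the paper}

The three steps are carried out in Sections \ref{sec:construct}, \ref{sec:peak}, and \ref{sec:correct}. In Section \ref{sec:wlp} we bound the rank of multiplication by a linear form. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, two further corollaries, and an example. In Section \ref{sec:remark} we comment on the exponent $\delta$.

\section{Constructing Koszul Gorenstein algebras}\label{sec:construct}

Fix a positive even integer $D$. The algebras
$$B=\Bbbk[a,b,w]/(a^2,b^2,aw,bw,w^2-ab)\quad\text{and}\quad B'=\Bbbk[a,b]/(a^2,b^2)$$
are Gorenstein, with Hilbert series $1+3t+t^2$ and $1+2t+t^2$. The displayed generators are Gr\"obner bases when $w^2$ is taken as the leading term of $w^2-ab$.

Let $G$ be a tensor product of $D/2$ factors, numbered $0,\ldots,D/2-1$, where factor $0$ is either $B$ or $B'$ and all the other factors are $B$. We denote the variables $a,b,w$ of factor $s$ by $y_{2s},y_{2s+1},w_s$. If factor $0$ is $B'$, then $w_0$ is to be omitted everywhere below. The algebra $G$ is Gorenstein of socle degree $D$, and we fix a map $\int:G\to\Bbbk$ as in Section \ref{sec:prel}.

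We refer to $1,\ldots,D-1$ as \emph{colors}. For a non-empty set $C$ of colors, let $y_C=\prod_{i\in C}y_i$, let
$$V_C=\{y_i : i\in C\cup\{0\}\}\cup\{w_s : 2s\text{ or }2s+1\text{ lies in }C\cup\{0\}\},$$
and let $T_C=G/(V_C)$.

\begin{lemma}\label{lem:base}
With this notation the following holds.
\begin{enumerate}
\item The algebra $T_C$ is a tensor product to which factor $s$ contributes $B$, $\Bbbk[y]/(y^2)$, or $\Bbbk$, according to whether $\{2s,2s+1\}$ contains zero, one, or two elements of $C\cup\{0\}$. In particular, $T_C$ does not depend on the choice of factor $0$, and $\HS(T_C,t)$ is monic and symmetric of degree $D-1-|C|$.
\item The ideal $(V_C)$ is the annihilator of $y_0y_C$, and $(g,g')\mapsto\int y_0y_Cgg'$ is a non-degenerate pairing on $T_C$.
\item The number $\HF(G,D/2)$ is odd if factor $0$ is $B$, and even if it is $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilators of $a$, $b$, and $ab$ in $B$ are $(a,w)$, $(b,w)$, and $(a,b,w)$, and the same holds in $B'$ with $w$ omitted. This gives (1) and the first claim of (2). The second claim follows since the pairing on $G$ is non-degenerate. By symmetry $\HF(G,D/2)$ has the same parity as $\dim G$, which is $5^{D/2}$ or $4\cdot5^{D/2-1}$.
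\end{proof}

By a \emph{colored complex} we mean a finite flag simplicial complex $\Gamma$, together with a map $\kappa$ from its vertices to the set of colors that is injective on each face. Flag means that every set of pairwise adjacent vertices is a face. For a non-empty face $\sigma$ we abbreviate $y_{\kappa(\sigma)}$, $V_{\kappa(\sigma)}$, $T_{\kappa(\sigma)}$ to $y_\sigma$, $V_\sigma$, $T_\sigma$.

Adjoin to $G$ a variable $x_v$ for each vertex $v$ of $\Gamma$ and a variable $z_\sigma$ for each non-empty face $\sigma$, all of degree one. Put $x_\sigma=\prod_{v\in\sigma}x_v$ and $z_\emptyset=y_0$. We let $R(\Gamma)$ be the quotient of $G[x,z]$ by the following quadrics, where $\sigma$ and $\tau$ range over the non-empty faces:
\begin{align}
&x_v^2,\qquad x_vx_{v'}\ \ (\{v,v'\}\notin\Gamma),\qquad z_\sigma z_\tau,\qquad x_vz_\sigma\ \ (v\notin\sigma),\label{eq:rel1}\\
&x_vu\ \ (u\in V_{\{v\}}),\qquad z_\sigma u\ \ (u\in V_\sigma),\label{eq:rel2}\\
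&x_vz_\sigma-y_{\kappa(v)}z_{\sigma\setminus\{v\}}\ \ (v\in\sigma).\label{eq:rel3}
\end{align}

\begin{theorem}\label{thm:construct}
For every colored complex $\Gamma$, the algebra $R(\Gamma)$ is G-quadratic and artinian Gorenstein of socle degree $D$. As a $G$-module it decomposes as
$$R(\Gamma)=G\oplus X_\Gamma\oplus Z_\Gamma,\qquad X_\Gamma=\bigoplus_{\emptyset\neq\sigma\in\Gamma}x_\sigma T_\sigma,\qquad Z_\Gamma=\bigoplus_{\emptyset\neq\sigma\in\Gamma}z_\sigma T_\sigma,$$
where $x_\sigma T_\sigma$ and $z_\sigma T_\sigma$ are copies of $T_\sigma$ generated in degrees $|\sigma|$ and $1$.
\end{theorem}

\begin{proof}
Present $R(\Gamma)$ as a quotient of the polynomial ring in all the variables $x,z,w,y$, and use a lexicographic order in which the $x$'s are largest, followed by the $z$'s, the $w$'s, and the $y$'s. Let $J$ be generated by the leading terms of the defining quadrics of $G$ and of (\ref{eq:rel1})--(\ref{eq:rel3}).

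Every product $x_vz_\sigma$ lies in $J$. Since $\Gamma$ is flag and $V_\sigma=\bigcup_{v\in\sigma}V_{\{v\}}$, the monomials outside $J$ are the monomials $g$ in the monomial basis of $G$, together with the monomials $x_\sigma g$ and $z_\sigma g$ where $\sigma$ is a non-empty face and $g$ is a basis monomial involving no variable from $V_\sigma$. These form a basis of the external direct sum
$$M=G\oplus\bigoplus_\sigma x_\sigma T_\sigma\oplus\bigoplus_\sigma z_\sigma T_\sigma.$$
By (\ref{eq:rel2}) there is a natural $G$-linear map $M\to R(\Gamma)$, and it is surjective because the monomials outside $J$ span.

To show that it is injective, define a $G$-linear map $\Phi:G[x,z]\to G$ by
$$\Phi(1)=1,\qquad\Phi(x_\sigma z_\sigma)=y_0y_\sigma\quad(\emptyset\neq\sigma\in\Gamma),$$
and by letting $\Phi$ vanish on all other monomials in the $x$'s and $z$'s. This map preserves degrees. We claim that $\Phi(f\rho)=0$ for each such monomial $f$, including $1$ and the $x_\sigma z_\sigma$, and each quadric $\rho$ in (\ref{eq:rel1})--(\ref{eq:rel3}).

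For (\ref{eq:rel1}) this holds because none of these monomials divides any $x_\sigma z_\sigma$. For (\ref{eq:rel2}), the value $\Phi(f\rho)$ is either zero or of the form $uy_0y_\sigma$ with $u\in V_\sigma$, which is zero by Lemma \ref{lem:base}. For (\ref{eq:rel3}), suppose first that $|\sigma|\geq2$. Then both $\Phi(fx_vz_\sigma)$ and $y_{\kappa(v)}\Phi(fz_{\sigma\setminus\{v\}})$ equal $y_0y_\sigma$ if $f=x_{\sigma\setminus\{v\}}$, and both are zero otherwise. If $\sigma=\{v\}$, we must compare $\Phi(fx_vz_\sigma)$ with $y_{\kappa(v)}y_0\Phi(f)$. For $f=1$ both equal $y_0y_{\kappa(v)}$. For $f\neq1$ the first is zero, and so is the second, because $\Phi(f)\in(y_0)$ and $y_0^2=0$. This proves the claim.

Hence $(f,f')\mapsto\int\Phi(ff')$ is a well defined pairing on $R(\Gamma)$. Pull it back to $M$. It restricts to the given pairing on $G$, and it pairs $x_\sigma T_\sigma$ with $z_\sigma T_\sigma$ by
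$$(x_\sigma g,z_\sigma g')\longmapsto\int y_0y_\sigma gg'.$$
All other pairs of summands are orthogonal. By Lemma \ref{lem:base}, the pairing on $M$ is non-degenerate. Therefore $M\to R(\Gamma)$ is injective, $R(\Gamma)$ is Gorenstein of socle degree $D$, and $J$ is the initial ideal.
\end{proof}

\begin{remark}\label{rmk:idealization}
Suppose that we used $B'$ for every factor of $G$. Then $R(\Gamma)$ would be the Nagata idealization of the quadratic monomial algebra of a clique-whiskered graph in the sense of \cite{CN}. Algebras of this kind appear in \cite{GZ,DV,HN}, and the use of shellings to obtain quadratic Gr\"obner bases for them is due to D'Al\`i and Venturello. Such an idealization of even socle degree has even dimension in the middle degree. The factors $B$ remove this restriction.
\end{remark}

For the rest of the paper we fix $d\geq3$ and a positive even integer $c$, and put
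$$m=\lfloor d/2\rfloor,\qquad D=cd,\qquad A(\Gamma)=R(\Gamma)^{(c)}.$$
For $0\leq j\leq d$ let $\zeta_j(\Gamma)=\HF(Z_\Gamma,cj)$. Explicitly, this is the coefficient of $t^{cj}$ in
\begin{equation}\label{eq:Z}
\HS(Z_\Gamma,t)=t\sum_{\emptyset\neq\sigma\in\Gamma}\HS(T_\sigma,t).
\end{equation}
Since $X_\Gamma$ and $Z_\Gamma$ are dual to each other, $\HF(X_\Gamma,cj)=\zeta_{d-j}(\Gamma)$. We define
$$\bu(\Gamma)=(u_1(\Gamma),\ldots,u_m(\Gamma)),\qquad u_j(\Gamma)=\zeta_j(\Gamma)+\zeta_{d-j}(\Gamma).$$

\begin{corollary}\label{cor:additive}
The algebra $A(\Gamma)$ is G-quadratic and artinian Gorenstein of socle degree $d$, and
$$\HF(A(\Gamma),j)=\HF(G,cj)+u_j(\Gamma)\qquad(1\leq j\leq m).$$
The vector $\bu(\Gamma)$ does not depend on the choice of factor $0$ of $G$. A disjoint union of colored complexes is a colored complex, and $\bu(\Gamma\sqcup\Gamma')=\bu(\Gamma)+\bu(\Gamma')$.
\end{corollary}

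\begin{proof}
Combine Theorem \ref{thm:construct}, Lemma \ref{lem:veronese}, Lemma \ref{lem:base}, and (\ref{eq:Z}).
\end{proof}

\section{Complexes with an isolated peak}\label{sec:peak}

Put
$$q=20d^2,\qquad\eta=D\exp\left(-\frac{c}{2d}\right).$$
For $1\leq i\leq m$, let $k=D+1-2ci$, so that $1\leq k\leq D-1$. Let $P_i$ be the colored complex with $q$ vertices of each of the colors $1,\ldots,k$, in which every set of vertices of distinct colors is a face.

\begin{proposition}\label{prop:peak}
For $1\leq i\leq m$ we have $\zeta_i(P_i)>0$, and
$$\zeta_j(P_i)\leq\eta\,\zeta_i(P_i)\qquad\text{for all } j\neq i \text{ with } 0\leq j\leq d.$$
\end{proposition}

\begin{proof}
Let $K=\{1,\ldots,k\}$ and $p=ci-1$. Since $k$ is odd, $K\cup\{0\}$ is the union of the first $(k+1)/2$ pairs $\{2s,2s+1\}$. The number of remaining pairs is $p$, so $T_K\cong B^{\otimes p}$ by Lemma \ref{lem:base}. By (\ref{eq:Z}),
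$$\HS(Z_{P_i},t)=t\sum_{\emptyset\neq C\subseteq K}q^{|C|}\HS(T_C,t).$$

The term $C=K$ is $q^kt(1+3t+t^2)^p$. A product of symmetric unimodal polynomials with non-negative coefficients is symmetric and unimodal, so the largest coefficient of this term is the one in degree $p+1=ci$. The term has $2p+1\leq D$ non-zero coefficients, whose sum is $q^k5^p$. Hence
\begin{equation}\label{eq:lower}
\zeta_i(P_i)\geq q^k5^p/D.
\end{equation}

Now let $t$ be a real number with $0<t\leq2$. By Lemma \ref{lem:base}, removing one color from $C$ multiplies $\HS(T_C,t)$ by $1+t$ or by $(1+3t+t^2)/(1+t)$. Both are at most $1+2t\leq5$. It follows that
\begin{align*}
\HS(Z_{P_i},t)&\leq t(1+3t+t^2)^p\sum_{C\subseteq K}q^{|C|}5^{k-|C|}\\
&=t^{ci}(t^{-1}+3+t)^p(q+5)^k.
\end{align*}
Take $t=\exp(1/d)$ if $j>i$, and $t=\exp(-1/d)$ if $j<i$. Then $t^{c(i-j)}\leq\exp(-c/d)$. Using $\cosh\theta\leq\exp(\theta^2/2)$ and $p\leq cd/2$, we get
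$$(t^{-1}+3+t)^p\leq\bigl(5\cosh(1/d)\bigr)^p\leq5^p\exp\left(\frac{c}{4d}\right).$$
Moreover,
$$(q+5)^k\leq q^k\exp(5D/q)=q^k\exp\left(\frac{c}{4d}\right).$$
Since $\HS(Z_{P_i},t)$ has non-negative coefficients, we conclude that
$$\zeta_j(P_i)\leq t^{-cj}\HS(Z_{P_i},t)\leq q^k5^p\exp\left(-\frac{c}{2d}\right).$$
Comparing with (\ref{eq:lower}) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:diagonal}
For distinct $i,j\in\{1,\ldots,m\}$ we have $u_i(P_i)>0$ and $u_j(P_i)\leq2\eta\,u_i(P_i)$.
\end{corollary}

\begin{proof}
We have $i+j<d$, so neither $j$ nor $d-j$ equals $i$. Now use Proposition \ref{prop:peak} and $\zeta_i(P_i)\leq u_i(P_i)$.
\end{proof}

\section{Complexes with a prescribed Hilbert function}\label{sec:correct}

Let $\Lambda=\mathbb Z^m$ if $d$ is odd, and let $\Lambda$ be the set of vectors in $\mathbb Z^m$ with even last coordinate if $d$ is even. By its definition, $\bu(\Gamma)$ always lies in $\Lambda$. We first show that the differences of such vectors generate all of $\Lambda$.

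For $1\leq j\leq m$, let $K_j=\{1,\ldots,D-cj\}$. For each non-empty $C\subseteq K_j$ take a simplex having one vertex of each color in $C$. Let $\Delta_j^+$ be the disjoint union of those simplices for which $|K_j\setminus C|$ is even, and let $\Delta_j^-$ be the disjoint union of the others. Put
$$\bv_j=\bu(\Delta_j^+)-\bu(\Delta_j^-).$$

\begin{lemma}\label{lem:basis}
The $l$'th coordinate of $\bv_j$ is zero for $l>j$. The $j$'th coordinate is $1$ if $j<d/2$, and $2$ if $j=d/2$. In particular, $\bv_1,\ldots,\bv_m$ is a basis of $\Lambda$.
\end{lemma}

\begin{proof}
Let $C'\subseteq K_j$ be non-empty. The number of faces with color set $C'$ in $\Delta_j^+$, minus the corresponding number in $\Delta_j^-$, is
$$\sum_{C'\subseteq C\subseteq K_j}(-1)^{|K_j\setminus C|}.$$
This is $1$ if $C'=K_j$ and $0$ otherwise. By (\ref{eq:Z}),
$$\HS(Z_{\Delta_j^+},t)-\HS(Z_{\Delta_j^-},t)=t\,\HS(T_{K_j},t),$$
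which is monic of degree $cj$ by Lemma \ref{lem:base}. The $l$'th coordinate of $\bv_j$ is the sum of the coefficients of $t^{cl}$ and $t^{c(d-l)}$ in this polynomial. Since $d-l\geq l$, the lemma follows.
\end{proof}

We need a bound on the size of the building blocks. Put
$$E=(3q)^D=(60d^2)^{cd}.$$

\begin{lemma}\label{lem:size}
We have $\dim G\leq E$. If $\Gamma$ is one of the complexes $P_i$ or $\Delta_j^\pm$, then $\dim X_\Gamma+\dim Z_\Gamma\leq E$. In particular, $\|\bu(\Gamma)\|\leq E$ for these complexes, and $\|\bv_j\|\leq E$.
\end{lemma}

\begin{proof}
We have $\dim T_\sigma\leq\dim G\leq5^{D/2}$. The complex $P_i$ has at most $(q+1)^{D-1}$ faces, and $\Delta_j^\pm$ has at most $3^{D-1}$. So
$$\dim X_\Gamma+\dim Z_\Gamma\leq2(q+1)^{D-1}5^{D/2}\leq(3q)^D.$$
The coordinates of $\bv_j$ are differences of two numbers between $0$ and $E$.
\end{proof}

\begin{proposition}\label{prop:exact}
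Suppose that $4m\eta\leq1$. Let $\bx=(x_1,\ldots,x_m)\in\Lambda$ satisfy
$$x_j\geq2mE^{m+2}+4m\eta\|\bx\|\qquad\text{for all } j.$$
Then $\bx=\bu(\Gamma)$ for a colored complex $\Gamma$ that is a disjoint union of copies of $P_1,\ldots,P_m$ and of $2mE^{m+1}$ complexes of the form $\Delta_j^\pm$.
\end{proposition}

\begin{proof}
Let $L=E^{m+1}$. We set aside $L$ copies of each $\Delta_j^\pm$ and consider
$$\bx'=\bx-L\sum_{j=1}^m\bigl(\bu(\Delta_j^+)+\bu(\Delta_j^-)\bigr)\in\Lambda.$$
By Lemma \ref{lem:size}, its coordinates satisfy $4m\eta\|\bx\|\leq x'_j\leq\|\bx\|$.

We first write $\bx'$ as a non-negative real combination of the vectors $\bu(P_i)$. Let $Q$ be the $m\times m$ matrix with zero diagonal and with entries $Q_{ji}=u_j(P_i)/u_i(P_i)$ for $j\neq i$. By Corollary \ref{cor:diagonal}, its operator norm is at most $2m\eta\leq1/2$. So the system $\xi+Q\xi=\bx'$ has a solution $\xi\in\mathbb R^m$ with $\|\xi\|\leq2\|\bx\|$, and
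$$\xi_j\geq x'_j-2m\eta\|\xi\|\geq x'_j-4m\eta\|\bx\|\geq0.$$
With $\alpha_i=\xi_i/u_i(P_i)\geq0$ we obtain $\bx'=\sum_i\alpha_i\bu(P_i)$.

Let $a_i=\lfloor\alpha_i\rfloor$. The remainder
$$\br=\bx'-\sum_{i=1}^ma_i\bu(P_i)$$
lies in $\Lambda$, and $\|\br\|\leq mE$. By Lemma \ref{lem:basis} we can write $\br=\sum_jb_j\bv_j$ with integers $b_j$. The triangular form of the basis gives
$$|b_l|\leq\|\br\|+E\sum_{j>l}|b_j|,$$
and by descending induction $|b_l|\leq\|\br\|(1+E)^{m-l}$. Hence $|b_l|\leq m2^{m-1}E^m\leq L$ for all $l$. Therefore all the coefficients in
$$\bx=\sum_{i=1}^ma_i\bu(P_i)+\sum_{j=1}^m\Bigl((L+b_j)\,\bu(\Delta_j^+)+(L-b_j)\,\bu(\Delta_j^-)\Bigr)$$
are non-negative integers. By Corollary \ref{cor:additive}, we can take $\Gamma$ to be the disjoint union with these multiplicities.
\end{proof}

\section{Failure of the WLP}\label{sec:wlp}

We now bound the rank of multiplication by a linear form on $A(\Gamma)$. The bound treats the summands one at a time, so it does not depend on how the values of the total Hilbert function compare.

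\begin{lemma}\label{lem:rank}
Let $\Gamma$ be a disjoint union of colored complexes $\Gamma_\nu$, let $\ell\in A(\Gamma)_1$, and let $0\leq i<d$. Then the rank of $\times\ell:A(\Gamma)_i\to A(\Gamma)_{i+1}$ is at most
$$\dim G+\sum_\nu\Bigl(\zeta_{d-i}(\Gamma_\nu)+\min\{\zeta_i(\Gamma_\nu),\zeta_{i+1}(\Gamma_\nu)\}\Bigr).$$
\end{lemma}

\begin{proof}
By Theorem \ref{thm:construct}, $R(\Gamma)=G\oplus\bigoplus_\nu(X_{\Gamma_\nu}\oplus Z_{\Gamma_\nu})$. Let $\sigma$ and $\tau$ be non-empty faces of $\Gamma$. The relations (\ref{eq:rel1}) and (\ref{eq:rel3}) show that $z_\tau z_\sigma=0$, that $x_\tau z_\sigma=0$ unless $\tau\subseteq\sigma$, and that $x_\tau z_\sigma=y_\tau z_{\sigma\setminus\tau}$ if $\tau\subseteq\sigma$. Hence
$$R(\Gamma)\cdot Z_{\Gamma_\nu}\subseteq G+Z_{\Gamma_\nu}.$$

Regard $\ell$ as an element of $R(\Gamma)_c$. The image of the map is the sum of the spaces $\ell G_{ci}$, $\ell(X_{\Gamma_\nu})_{ci}$, and $\ell(Z_{\Gamma_\nu})_{ci}$. Modulo $G_{c(i+1)}$, the last of these is contained in $(Z_{\Gamma_\nu})_{c(i+1)}$, so its dimension modulo $G_{c(i+1)}$ is at most $\min\{\zeta_i(\Gamma_\nu),\zeta_{i+1}(\Gamma_\nu)\}$. The space $(X_{\Gamma_\nu})_{ci}$ has dimension $\zeta_{d-i}(\Gamma_\nu)$. Finally, $\dim G_{ci}+\dim G_{c(i+1)}\leq\dim G$.
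\end{proof}

\begin{proposition}\label{prop:wlp}
Let $\Gamma$ be as in the conclusion of Proposition \ref{prop:exact}. For every $\ell\in A(\Gamma)_1$ and $1\leq i\leq d-2$, the rank of $\times\ell:A(\Gamma)_i\to A(\Gamma)_{i+1}$ is at most
$$E+2mE^{m+2}+2m\eta\|\bu(\Gamma)\|.$$
\end{proposition}

\begin{proof}
By duality we may assume that $i\leq(d-1)/2$. We apply Lemma \ref{lem:rank}. By Lemma \ref{lem:size}, the algebra $G$ and each of the $2mE^{m+1}$ complexes $\Delta_j^\pm$ contribute at most $E$.

Consider a copy of $P_l$. We have $d-i>d/2\geq l$, and at least one of $i$ and $i+1$ differs from $l$. By Proposition \ref{prop:peak}, the copy contributes at most $2\eta\,\zeta_l(P_l)$. If there are $a_l$ copies, then $a_l\zeta_l(P_l)\leq u_l(\Gamma)$. Summing over $l$ gives the last term of the bound.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to choose $c$. It has to be large enough to make the peaks sharp, and small enough for the building blocks to fit inside the given sequence.

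\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be the largest even integer with
$$c\leq\frac{\log\mu}{18d^2\log d}.$$
We take $N(d)$ so large that $c\geq2$. Since $d\geq3$, we have $2m+6\leq3d$ and $60d^2\leq d^6$. Thus
$$\log E^{2m+6}=(2m+6)\,cd\log(60d^2)\leq18cd^2\log d\leq\log\mu,$$
and therefore
\begin{equation}\label{eq:small}
E+2mE^{m+2}\leq E^{m+3}\leq\sqrt\mu.
\end{equation}
On the other hand, the maximality of $c$ gives
$$\eta=cd\exp\left(-\frac{c}{2d}\right)\leq d\log\mu\cdot\exp(1/d)\cdot\mu^{-1/(36d^3\log d)}.$$
Since $2\delta=1/(50d^3\log d)$, the product $\eta\mu^{2\delta}$ tends to zero as $\mu\to\infty$. After increasing $N(d)$ we may assume that
\begin{equation}\label{eq:sharp}
8m\eta\,\mu^{1+\delta}\leq\mu^{1-\delta}\qquad\text{and}\qquad2\sqrt\mu\leq\mu^{1-\delta}.
\end{equation}
In particular, $4m\eta\leq1$.

\medskip

{\bf The Hilbert function.} Let factor $0$ of $G$ be $B$ if $h_m$ is odd, and $B'$ if $h_m$ is even. Define $\bx\in\mathbb Z^m$ by
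$$x_j=h_j-\HF(G,cj).$$
If $d$ is even, then $cm=D/2$, and $x_m$ is even by Lemma \ref{lem:base}. Hence $\bx\in\Lambda$ for either parity of $d$.

We have $0\leq\mu-E\leq x_j\leq\mu^{1+\delta}$. By (\ref{eq:small}) and (\ref{eq:sharp}),
$$E+2mE^{m+2}+4m\eta\|\bx\|\leq\sqrt\mu+\tfrac12\mu^{1-\delta}\leq\mu,$$
so the hypotheses of Proposition \ref{prop:exact} are satisfied. Let $\Gamma$ be the complex it provides, and let $A=A(\Gamma)$. By Corollary \ref{cor:additive}, the algebra $A$ is G-quadratic and artinian Gorenstein of socle degree $d$, and $\HF(A,j)=h_j$ for $1\leq j\leq m$. The remaining values follow by symmetry.

\medskip

{\bf The ranks.} By Proposition \ref{prop:wlp}, (\ref{eq:small}), and (\ref{eq:sharp}), the rank of $\times\ell:A_i\to A_{i+1}$ for $1\leq i\leq d-2$ is at most
$$\sqrt\mu+2m\eta\,\mu^{1+\delta}\leq\mu^{1-\delta}.$$
Both $A_i$ and $A_{i+1}$ have dimension at least $\mu$, so the map is neither injective nor surjective.
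\end{proof}

The \emph{$\gamma$-vector} $(1,\gamma_1,\ldots,\gamma_m)$ of a Gorenstein algebra of socle degree $d$ is defined by
$$\sum_{i=0}^dh_it^i=\sum_{i=0}^m\gamma_it^i(1+t)^{d-2i},\qquad\gamma_0=1.$$
Gal \cite{Gal} conjectured that it is non-negative for flag spheres, while the Koszul algebras in \cite{DV} have alternating $\gamma$-vectors. The next corollary shows that the entries after $\gamma_1$ can be arbitrary.

\begin{corollary}\label{cor:gamma}
Let $d\geq4$ and let $\gamma_2,\ldots,\gamma_m$ be any integers. For every sufficiently large integer $\gamma_1$, there is a G-quadratic artinian Gorenstein algebra of socle degree $d$ with $\gamma$-vector $(1,\gamma_1,\ldots,\gamma_m)$.
\end{corollary}

\begin{proof}
For $1\leq i\leq d-1$, the difference $h_i-\gamma_1\binom{d-2}{i-1}$ does not depend on $\gamma_1$. So as $\gamma_1$ grows, the numbers $h_i$ tend to infinity with bounded ratios, and Theorem \ref{thm:main} applies.
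\end{proof}

An artinian algebra is \emph{level} if its socle lies in one degree. Level algebras have no symmetry to respect, and for them we can prescribe the shape of the whole Hilbert function.

\begin{corollary}\label{cor:level}
Let $s\geq2$ and let $a_1,\ldots,a_s$ be positive integers. There is a positive integer $N$ and a Koszul artinian level algebra with Hilbert function $(1,Na_1,\ldots,Na_s)$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:HN}, for a suitable multiple $N$ of $s!$ there is a Koszul Gorenstein algebra $A$ of socle degree $2s$ with $\HF(A,i)=Na_i/\binom si$ for $1\leq i\leq s$. Let $A'=\Bbbk[x_1,\ldots,x_s]/(x_1^2,\ldots,x_s^2)$. The Segre product $\bigoplus_iA_i\otimes A'_i$ has the required Hilbert function, and Segre products of Koszul algebras are Koszul \cite{BF}. For $i<s$, the maps $A_i\to\Hom(A_1,A_{i+1})$ and $A'_i\to\Hom(A'_1,A'_{i+1})$ are injective. So is their tensor product, which means that the Segre product has no socle in degree $i$.
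\end{proof}

The mechanism behind the peaks is visible in a small case, even before passing to a Veronese subalgebra.

\begin{example}
Let $D=6$ and $G=B^{\otimes3}$, so that $G$ has Hilbert function $(1,9,30,45,30,9,1)$. Let $\Gamma$ have $n$ vertices of each of the colors $1,2,3$, and let every set of vertices of distinct colors be a face. With $\beta=1+3t+t^2$, Lemma \ref{lem:base} and (\ref{eq:Z}) give
$$\HS(Z_\Gamma,t)=n^3t\beta+3n^2t(1+t)\beta+nt\bigl(\beta^2+2(1+t)^2\beta\bigr).$$
The dominating term is $n^3t\beta$, which has an isolated peak in degree $2$. By Theorem \ref{thm:construct}, the algebra $R(\Gamma)$ is G-quadratic and Gorenstein of socle degree $6$, with
\begin{align*}
h_1&=n^3+3n^2+6n+9,\\
h_2&=3n^3+15n^2+32n+30,\\
h_3&=2n^3+24n^2+54n+45.
\end{align*}
For $n=12$ the Hilbert function is
$$(1,\ 2241,\ 7758,\ 7605,\ 7758,\ 2241,\ 1),$$
which realizes the ordering $h_1<h_3<h_2$.
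\end{example}

\section{A final remark}\label{sec:remark}

Let $d\geq4$. For any standard graded algebra, Macaulay's theorem on the growth of Hilbert functions, see \cite{Stanley}, gives
$$h_m=O\bigl(h_{m-1}^{\,m/(m-1)}\bigr),$$
with a constant that depends only on $m$. Take $h_m=h_{d-m}=\lfloor\mu^{1+\delta}\rfloor$ and let all other inner entries equal $\mu$. It follows that Theorem \ref{thm:main} becomes false if $\delta$ is replaced by any number larger than $1/(m-1)$. The best possible exponent therefore satisfies
$$\frac{1}{100\,d^3\log d}\leq\delta\leq\frac{1}{\lfloor d/2\rfloor-1}.$$
We have not tried to optimize the lower bound, and we do not know the true order of magnitude.

Our algebras are far from having the WLP, and the construction depends on this. It would be interesting to know which of the sequences in Theorem \ref{thm:main} are Hilbert functions of Koszul Gorenstein algebras that do have the WLP.

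\end{document}
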